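\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Dem}{\mathrm{Dem}}
\newcommand{\Supply}{\mathrm{Sup}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\epsilon}

\title{{\bf Asymptotically tight approximations for\\ asymmetric matrix partition}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\allowdisplaybreaks

\begin{abstract}
The asymmetric matrix partition problem of Alon et al.~(WINE 2013) asks how a seller should disclose different information to different buyers before a take-it-or-leave-it sale. An instance is a non-negative matrix with a probability distribution over its columns. Each row is partitioned into bundles, every entry is replaced by the conditional expectation of its bundle, and the goal is to maximize the expected column maximum. Let $\OPT$ be the optimal value and let $W\leq \OPT$ be the value of full disclosure; the ratio $\OPT/W$ can be arbitrarily large. For arbitrary matrices and distributions and every fixed $\eps>0$, we give a randomized polynomial-time algorithm with expected value at least $(1-\eps)\OPT-W/e$, and we prove that any improvement of the constant $1/e$ is NP-hard. For binary matrices, the tight constant is $1/(2e)$. The same algorithm has approximation ratio $1-\frac{1}{2e}-\eps\approx 0.816$ on all instances, whereas the best published ratio for $m$ columns is $\Omega(1/\log m)$. It rounds a linear program and compensates each row that loses a contested column with other columns of about the same total probability.
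\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about the approximability of the \textit{asymmetric matrix partition problem} of Alon et al.~\cite{AFGT13}. The input is an $n\times m$ matrix $A$ with non-negative rational entries, together with a rational probability $p_j$ for each column $j$. A {\em partition scheme} $B=(B_1,...,B_n)$ chooses, separately for each row $i$, a partition $B_i$ of $[m]$ into {\em bundles}. If $b$ is the bundle of $B_i$ that contains column $j$, the {\em smooth value} of entry $(i,j)$ is
$$A^B_{ij}=\frac{\sum_{k\in b}p_kA_{ik}}{\sum_{k\in b}p_k}.$$
We seek a scheme of maximum {\em partition value} $\sum_{j}p_j\max_iA^B_{ij}$, and denote this maximum by $\OPT$.

The rows stand for buyers and the columns for items, and $A_{ij}$ is the value of buyer $i$ for item $j$. One item is drawn from $p$, and only the seller sees it. She tells each buyer $i$ which bundle of $B_i$ contains the item, and then offers it to the buyer with the highest conditional expected value, at exactly that price. The partition value is her expected revenue. By disclosing everything, she earns
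$$W=\sum_{j\in[m]}p_j\max_iA_{ij}.$$
No scheme that gives all buyers the same partition earns more, since the maximum is a convex function. Asymmetric schemes can earn almost $nW$. Thus $\OPT/W$ measures how much the seller can gain by informing the buyers differently, and the basic question is how much of this gain she can realize efficiently.

Alon et al.~\cite{AFGT13} showed APX-hardness already for binary matrices and uniform distributions. For binary matrices, they obtained the ratios $0.563$ and $1/13$ for uniform and arbitrary distributions, respectively. Abed, Caragiannis, and Voudouris \cite{ACV18} raised these to $9/10$ and $1-1/e$. For general matrices, Alon et al.~obtained the ratio $1/2$ when the distribution is uniform, but only $\Omega(1/\log m)$ when it is not. As far as we know, no constant ratio has been published for the general problem, and no matching upper and lower bounds for any of these four cases.

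The ratio $1-1/e$ in \cite{ACV18} comes from a reduction of the binary case to submodular welfare maximization, followed by the algorithm of Vondr\'ak \cite{V08}. With demand queries, submodular welfare can be approximated slightly better \cite{FV10}, and a recent preprint reaches $0.644$ \cite{SW26}. Abed et al.~raised the possibility of using such algorithms and showed that the required queries are NP-hard. The problem also belongs to a wider literature on what an informed seller should reveal, which goes back to Akerlof \cite{A70} and Milgrom and Weber \cite{MW82}. Its algorithmic study for second-price auctions with a public signal includes \cite{EFGPT12,GNS07,MS12}.

We treat the problem in full generality. For every fixed $\eps>0$, we present a randomized polynomial-time algorithm whose expected partition value is at least
$$(1-\eps)\,\OPT-\frac1e\,\min\Big\{W,\frac{\OPT}{2}\Big\}.$$
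On binary matrices, it is at least $(1-\eps)\OPT-\frac{W}{2e}$ (Theorem \ref{thm:main}). So the problem has an asymptotic approximation scheme, in which $W$ plays the part of the additive constant of bin packing. We also prove that {\em both coefficients of $W$ are optimal} unless $\mathrm{NP}=\mathrm{RP}$ (Theorem \ref{thm:hard}). Consequently, the best possible approximation ratio on instances with $\OPT\geq\lambda W$ is, as $\lambda$ grows,
$$1-\frac{1+o(1)}{e\lambda}\ \text{ for general matrices},\qquad 1-\frac{1+o(1)}{2e\lambda}\ \text{ for binary matrices}.$$
With no assumption on $\OPT/W$, we get ratios arbitrarily close to $1-\frac1{2e}>0.816$ for general matrices and to $\frac{2e}{2e+1}>0.844$ for binary ones. We do not claim that these last two ratios are tight. The exponent of the running time grows quickly as $\eps$ decreases.

The algorithm starts like those for welfare maximization \cite{DS06,F09}. Every row independently requests columns according to a linear program, and up to a $1/e$ fraction of the requests must be rejected in expectation. Our main idea is that a rejected request can be largely compensated. A column that is sold to a row brings its own value, but it also brings probability, through which the row collects the value of the other columns in its bundle. For the second purpose, any columns of the same total probability will do. Moreover, unrequested columns are at least as frequent as rejected requests. The difficulty is to match the two when the probabilities span many scales and a single row can exhaust a scale. Our matching borrows from the linear grouping technique for bin packing \cite{FL81}. Tight guarantees that weigh two parts of an objective differently are known in submodular maximization \cite{SVW17}.

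Section \ref{sec:prelim} contains definitions and an example. Section \ref{sec:lp} derives a linear programming relaxation, and Section \ref{sec:rounding} rounds it. The hardness results are in Section \ref{sec:hard}.

\section{Preliminaries}\label{sec:prelim}

We discard columns of probability zero and assume that $p_1\geq p_2\geq\dots\geq p_m>0$. We call $p_j$ the {\em weight} of column $j$ and $w_{ij}=p_jA_{ij}$ its {\em mass} in row $i$. For a set $S$ of columns, we write $p(S)=\sum_{j\in S}p_j$, and similarly $w_i(S)$. Let $W_j=\max_iw_{ij}$, so that $W=\sum_jW_j\leq\OPT$. Scaling all weights scales all partition values equally, so the weights need not sum to $1$. We fix $\eps\leq1/10$ such that $1/\eps$ is an integer. The notation $O(\cdot)$ hides only absolute constants.

Following \cite{ACV18}, we view the problem as an allocation of columns to rows. A {\em pool} of row $i$ is a pair $(S,T)$ of disjoint sets of columns. The columns of $S$ are {\em sold} to row $i$, and those of $T$ {\em support} the pool. The {\em mass} of the pool is $w_i(S\cup T)$, and
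$$\text{its {\em rate} is }\frac{p(S)}{p(S\cup T)},\qquad\text{its {\em price} is }\frac{w_i(S\cup T)}{p(S\cup T)}.$$
Its {\em value} is $p(S)$ times its price or, equivalently, its rate times its mass. Pools with $S=\emptyset$ have value $0$ and are deleted whenever they arise. A column $j$ can also be sold {\em solo}, for the value $w_{ij}$ of the pool $(\{j\},\emptyset)$.

A {\em plan} for a row consists of pools and solo columns, with no column used twice. A {\em solution} consists of one plan per row, such that no column is sold to two rows. A column may support pools in many rows. The value of a plan or solution is the sum of the values of its parts.

\begin{lemma}\label{lem:equiv}
The maximum value of a solution is $\OPT$. Every solution can be efficiently converted into a partition scheme of at least the same value.
\end{lemma}

\begin{proof}
Given a scheme, sell each column to a row in which its smooth value is highest, and split every bundle into its sold and its remaining columns. This preserves the value. Given a solution, make a bundle of each pool and put all other columns in singletons. The smooth value of a sold column in the row that buys it is then its price.
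\end{proof}

For example, let
$$A=\left(\begin{array}{ccc}1&0&0\\1&0&0\\1&0&0\end{array}\right),\qquad p=\Big(\frac19,\frac49,\frac49\Big),$$
so that $W=1/9$. Sell column $1$ solo to the first row, and use the pools $(\{2\},\{1\})$ and $(\{3\},\{1\})$ in the other two rows. Both pools have rate $4/5$, and the value is $13W/5$. With $n$ such rows and $n-1$ all-zero columns of very large weight, the value approaches $nW$. Notice that only the weight of the column sold in a pool matters here, and not its identity.

The next lemma shows that a row needs only $K=1+\lceil\log_{1+\eps}\eps^{-3}\rceil$ pools.

\begin{lemma}\label{lem:few}
Every plan can be replaced by a plan that has at most $K$ pools and no solo columns, sells a subset of the same columns, and retains a $1-O(\eps)$ fraction of the value.
\end{lemma}

\begin{proof}
Treat the solo columns as pools. For each integer $k\geq0$, merge all pools whose rate lies in $((1+\eps)^{-k-1},(1+\eps)^{-k}]$. The rate of the merged pool lies in the same interval, so we lose a factor of at most $1+\eps$. Let $V$ be the resulting value; we may assume that $V>0$. Call a pool {\em rich} if its mass is at least $V/\eps$.

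Suppose that there are rich pools, of total value $V_1\leq V$ and total sold weight $P$. Take the one with the highest price $\pi$, and let $M$ be its mass. Move into it the sold columns of the other rich pools, and delete those pools. Its support has weight at most $M/\pi$, and $\pi P\geq V_1$. Hence, its new value is at least
$$\frac{MP}{P+M/\pi}\geq\frac{MV_1}{V_1+M}\geq\frac{V_1}{1+\eps}.$$
Finally, delete the non-rich pools of rate at most $\eps^3$. There is at most one per interval, so their rates sum to at most $2\eps^2$ and their values to at most $2\eps V$. At most $K$ pools remain.
\end{proof}

We will also use the Efron--Stein inequality \cite{ES81,S86}. Let $Y$ be a bounded function of finitely many independent random variables, and let $Y^{(i)}$ be obtained by replacing the $i$-th variable with an independent copy. Then $\Var[Y]\leq\frac12\sum_i\E[(Y-Y^{(i)})^2]$.

\section{A linear programming relaxation}\label{sec:lp}

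We need several constants, all depending only on $\eps$. Let
$$\ell=\lceil\log_{1+\eps}(1/\eps)\rceil,\qquad\gamma=\frac{\eps}{32(\ell+2)},\qquad\xi=\eps\gamma,\qquad\beta=\frac{\xi}{8K}.$$
Then choose $\eta>0$, the reciprocal of an integer, so small that
\begin{equation}\label{eq:constants}
s_0\sqrt\eta\leq\eps^2\beta,\qquad\text{where }D=\frac{16K}{\eps\eta}\text{ and }s_0=\lceil\log_2(4D/\eps)\rceil.
\end{equation}
This is possible because $s_0$ grows only logarithmically in $1/\eta$.

We first divide the columns into scales. Let $F(j)=\sum_{k\geq j}p_k$, with $F(j)=0$ for $j>m$. Set $a_0=D$. As long as $a_s\leq m$, let $a_{s+1}$ be the least integer $j\geq2a_s$ with $F(j)\leq F(a_s)/2$, and define the {\em segment} $I_s=[a_s,a_{s+1})\cap[m]$. Write $F_s=F(a_s)$. The columns $j<D$ are the {\em top columns}; we denote their set by $I_{-1}$ but do not count it as a segment.

The {\em head} of $I_s$ consists of its columns $j<2a_s$, and the other columns form its {\em body}. The {\em share} of a column $j\in I_s$ is
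$$\omega_j=1/a_s\ \text{ in the head},\qquad\omega_j=p_j/F_s\ \text{ in the body}.$$
So, shares measure cardinality in the head and weight in the body. Since $p_j\leq F_s/a_s$ for all $j\geq2a_s$, the shares are non-increasing within each segment. The definitions also give
\begin{equation}\label{eq:segments}
\omega_j\leq\frac1{a_s}\leq\frac1D\leq\eta,\qquad\omega(I_s)\leq2,\qquad p(I_s)\geq\frac{F_s}2,\qquad\frac{a_s}2\leq|I_{s-1}|\leq a_s.
\end{equation}
If the body of $I_s$ is non-empty, then $F(a_{s+1}-1)>F_s/2$, and so $F_{s+1}\geq F_s/2-F_s/a_s\geq F_s/4$. In this case, the segment $I_{s+1}$ exists and
\begin{equation}\label{eq:next}
p(I_{s+1})\geq F_s/8.
\end{equation}

In an optimal solution, every segment may have its own rows that buy a large share of it, and there can be too many such rows to guess. We show that all but a constant number of them can be avoided. Property P2 below extends an observation made for binary matrices in \cite{ACV18}.

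\begin{lemma}\label{lem:structure}
There are a set $H$ of at most $2s_0/\eta$ rows and a solution of value at least $(1-O(\eps))\OPT$ with the following properties:
\begin{enumerate}
\item[P1.] Every plan has at most $K$ pools, each with positive sold weight, supporting weight, and mass.
\item[P2.] If column $j$ is sold in a pool of row $i$, then $A_{ij}$ is at most the price of the pool.
\item[P3.] If $i\notin H$ or $s\geq s_0$, the columns of segment $I_s$ that are sold to row $i$ have total share at most $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:few} to every plan of an optimal solution. Call row $i$ {\em large} if it buys a share of more than $\eta/2$ in some segment $I_s$ with $s\geq s_0$, and let $s(i)$ be the least such $s$. For each $s$, at most $4/\eta$ rows have $s(i)=s$. We will give each large row $K$ sets of earlier columns, called {\em tokens}, in exchange for all its purchases from $I_{s(i)}$ onwards.

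For a segment $I_s$ with $s\geq s_0$, split $J_s=I_{s-s_0}\cup I_{s-s_0+1}$ into $D$ classes by the residue of the column index modulo $D$. Fix a class, and charge every column of $I_{s-s_0+1}$ to the closest column of the class that is not after it. Such a column exists because $|I_{s-s_0}|\geq D$, and no column is charged more than $D$ times. Hence, the class has weight at least
$$\frac{p(I_{s-s_0+1})}{D}\geq\frac{F_{s-s_0+1}}{2D}\geq\frac{2^{s_0}F_s}{4D}\geq\frac{F_s}{\eps}.$$
Since shares are non-increasing within a segment, the share of the class in any segment is at most $1/D+2/D=3/D$.

Define the {\em cost} of column $j$ as $W_j$ plus, if the column is sold, $p_j$ times its price. The total cost is at most $2\OPT$. The tokens for the rows with $s(i)=s$ are the cheapest classes of $J_s$ among the $D/2$ classes whose residue has the parity of $s$. We need at most $4K/\eta=\eps D/4$ of them. The sets $J_s$ and $J_{s'}$ intersect only if $|s-s'|\leq1$. Therefore, all tokens are disjoint and their total cost is at most $2\eps\OPT$.

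We modify the solution in three steps. First, every sold column that belongs to a token becomes a supporting column of its pool; this changes no price. Second, each large row removes the columns of its own tokens from its supports; this decreases no rate. Together, these steps lose at most the cost of the tokens. Third, in each pool of a large row $i$, the sold columns $j\geq a_{s(i)}$ become supporting, and one token is added to the sold columns. Suppose that the pool had sold weight $P$ and total weight $Q$, and that the token has weight $t\geq F_{s(i)}/\eps$. The mass does not decrease, and the new rate is at least
$$\frac{P+(1-\eps)t}{Q+t}\geq(1-\eps)\frac PQ.$$

Now every row has share at most $\eta/2+3K/D\leq\eta$ in each segment $I_s$ with $s\geq s_0$. Let $H$ consist of the rows with share more than $\eta$ in one of the first $s_0$ segments. Then $|H|\leq2s_0/\eta$, and P3 holds.

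Finally, suppose that a pool $(S,T)$ of row $i$ with price $\pi$ sells a column $j$ with $A_{ij}>\pi$. Selling $j$ solo instead changes the value by
$$p_j(A_{ij}-\pi)\cdot\frac{p(T)}{p(S\cup T)-p_j}\geq0.$$
We repeat this until P2 holds. We then dissolve the pools with empty support into solo columns and delete the pools of value $0$. This gives P1 and preserves P3.
\end{proof}

The algorithm describes a plan by a constant amount of data. A {\em shape} $\sigma$ for row $i$ specifies at most $K$ pools and three targets for each pool $b$: a sold weight $P_b$, a supporting weight $L_b$, and a mass $M_b$. The first two have the form $p_j(1+\eps)^k$, and the third is positive and has the form $w_{ij}(1+\eps)^k$, where $j\in[m]$ and $k$ is an integer between $0$ and $\lceil\log_{1+\eps}m\rceil$. We define the {\em nominal value} and the {\em price cap} of pool $b$ as
$$V_b=\frac{P_bM_b}{P_b+L_b},\qquad v_b=(1+\eps)^2\frac{M_b}{P_b+L_b}.$$
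A column can take one of the following {\em roles}: solo (denoted by $0$), sold in pool $b$ (denoted by $b+$), or supporting pool $b$ (denoted by $b-$). The first two kinds are {\em selling} roles. The shape also lists at most $4K/\eps^2$ {\em pinned} columns, and prescribes a role for each of them. The number of shapes is polynomial in $m$.

The algorithm guesses the set $H$, a shape for each row of $H$, and the row (if any) that buys each top column. There are polynomially many guesses. Given a guess, a {\em fractional plan} of shape $\sigma$ for row $i$ assigns to each column $j$ non-negative numbers $z_j^0,z_j^{b+},z_j^{b-}$, one per role, that sum to at most $1$. Writing $x_j=z_j^0+\sum_bz_j^{b+}$, we require the following.
\begin{enumerate}
\item[F1.] A pinned column takes its prescribed role with fraction $1$. For an unpinned column, $z_j^{b+}=0$ unless $p_j\leq\eps^2P_b$ and $w_{ij}\leq\eps^2M_b$, and $z_j^{b-}=0$ unless $p_j\leq\eps^2L_b$ and $w_{ij}\leq\eps^2M_b$.
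\item[F2.] If $A_{ij}>v_b$, then $z_j^{b+}=0$.
\item[F3.] For each pool $b$,
$$1\leq\sum_j\frac{p_jz_j^{b+}}{P_b}\leq1+\eps,\qquad\sum_j\frac{p_jz_j^{b-}}{L_b}\leq1,\qquad1\leq\sum_j\frac{w_{ij}(z_j^{b+}+z_j^{b-})}{M_b}\leq1+\eps.$$
\item[F4.] If $i\notin H$ or $s\geq s_0$, then $\sum_{j\in I_s}\omega_jx_j\leq\eta$. For a top column $j$, we have $x_j=0$ unless $i$ is its guessed buyer.
\end{enumerate}
The relaxation chooses, for every row $i$ and shape $\sigma$, a probability $y_{i\sigma}$ and, if $y_{i\sigma}>0$, a fractional plan $z(i,\sigma)$:
\begin{eqnarray*}
&\mbox{maximize}&\sum_{i,\sigma}y_{i\sigma}\Big(\sum_{b\in\sigma}V_b+\sum_jw_{ij}z_j^0(i,\sigma)\Big)\\
&\mbox{subject to:}&\sum_\sigma y_{i\sigma}=1,\quad i\in[n]\\
&&\sum_{i,\sigma}y_{i\sigma}\,x_j(i,\sigma)\leq1,\quad j\in[m]\\
&&y_{i\sigma}=1,\quad\mbox{for $i\in H$ and its guessed shape $\sigma$.}
\end{eqnarray*}
In the variables $y_{i\sigma}$ and $y_{i\sigma}z(i,\sigma)$, this is a linear program of polynomial size. We denote its optimal value by $\LP$.

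\begin{lemma}\label{lem:lp}
For some guess, $\LP\geq(1-O(\eps))\OPT$.
\end{lemma}

\begin{proof}
Take the solution of Lemma \ref{lem:structure}. In each pool, round the sold weight and the mass down, and the supporting weight up, to targets within a factor of $1+\eps$. The price of the pool is then at most $v_b$, and its value is at most $(1+\eps)^3V_b$. Pin the columns of the pool that exceed the bounds in F1; there are at most $4/\eps^2$ of them. With the corresponding guess, the incidence vectors of the plans form a feasible solution.
\end{proof}

\section{Rounding with substitutes}\label{sec:rounding}

We begin with the reason why substitutes are useful. A row that receives other columns in place of column $j$ can forget about $j$ and lose at most its mass. It can also keep $j$ as a supporting column, and then it loses at most half of the revenue from $j$.

\begin{lemma}\label{lem:substitute}
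Let $(S,T)$ be a pool of row $i$ with price $\pi$, let $R\subseteq S$, and let $v\geq0$ satisfy $v\geq A_{ij}$ for all $j\in R$. For $j\in R$, let $Z_j$ be pairwise disjoint sets of columns outside $S\cup T$ with $p(Z_j)\geq(1-\eps)p_j$. From all these columns, we can form at most two pools that sell only columns of $S\setminus R$ and of the sets $Z_j$, and have total value at least
$$(1-\eps)\Big(\min\{\pi,v\}\,p(S)-\sum_{j\in R}\min\{w_{ij},\,p_jv/2\}\Big).$$
\end{lemma}

\begin{proof}
We calculate as if $Z_j$ had weight exactly $p_j$ and no mass. The true rates are at least $1-\eps$ times the calculated ones, which accounts for the leading factor.

Let $R_1=\{j\in R:A_{ij}\leq v/2\}$ and $R_2=R\setminus R_1$. Write $P=p(S)$, $L=p(T)$, $r=p(R_2)$, and $g=P-r$. We discard $R_1$, and define $\pi'$ so that the remaining mass is $\pi'(P+L)$. Then $\pi'P\geq\pi P-w_i(R_1)$.

\paragraph{Case I:} $g\leq L$. Form one pool that sells $S\setminus R$ and all substitutes, with support $T\cup R_2$. Since $P\leq L+r$, its value is
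$$\frac{\pi'P(P+L)}{P+L+r}=\pi'\Big(P-\frac{rP}{P+L+r}\Big)\geq\pi'\Big(P-\frac r2\Big).$$

\paragraph{Case II:} $g>L$. One pool sells $S\setminus R$ and the substitutes for $R_1$, with support $T$. Its rate is $\theta=g/(g+L)>1/2$. If $R_2\neq\emptyset$, a second pool sells the substitutes for $R_2$, with support $R_2$ and rate $1/2$. Since $w_i(R_2)\leq vr$, the total value is
$$\theta\big(\pi'(g+L+r)-w_i(R_2)\big)+\frac{w_i(R_2)}2\geq\pi'g+\theta\pi'r-\Big(\theta-\frac12\Big)vr.$$

Both lower bounds are non-decreasing in $\pi'$, so we may replace $\pi'$ in them by $u=\min\{\pi',v\}$. Both are then at least $uP-vr/2\geq\min\{\pi,v\}P-w_i(R_1)-vr/2$, as required.
\end{proof}

Now fix a guess and an optimal solution of its linear program. Substitutes are harmful to a row if it already uses them as supporting columns. This is unlikely for a row that needs few substitutes, but the rows of $H$ may need many. We therefore serve most of their purchases without any contention. For $i\in H$, with its unique fractional plan $z$, let
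$$f_{ij}=\sum_b\Big(\frac{p_jz_j^{b+}}{P_b}+\frac{p_jz_j^{b-}}{L_b}+\frac{w_{ij}(z_j^{b+}+z_j^{b-})}{M_b}\Big).$$
By F3, $\sum_jf_{ij}\leq4K$. We call the entry $(i,j)$ {\em direct} if $i\in H$, column $j$ lies in one of the first $s_0$ segments and is not pinned in row $i$, and $f_{ij}\leq\omega_j/\beta$.

The rounding has six steps. Once Step 1 is complete, Steps 2--4 are carried out independently for different columns.

\paragraph{Step 1: shapes.} Each row $i$ independently draws a shape $\sigma_i$ with the probabilities $y_{i\sigma}$. From now on, it uses the fractional plan $z=z(i,\sigma_i)$.

\paragraph{Step 2: requests.} For each non-direct entry $(i,j)$ independently, column $j$ takes at most one role in row $i$, with the probabilities given by $z$. A selling role is a {\em request}. Its {\em penalty} is $\min\{w_{ij},p_jv_b/2\}$ for the role $b+$, and $w_{ij}/2$ for the solo role. Let $N_j$ be the number of requests for column $j$.

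\paragraph{Step 3: contention.} Each column is {\em lent forward}, {\em lent backward}, or {\em withheld}, with probability $\eps$ each. Otherwise, it is {\em open}. Requests for columns that are not open are {\em void}. An open column with $N_j\geq1$ is granted to a request of highest penalty, and its other requests are {\em rejected}. By F4, no request for a top column is rejected.

\medskip
A column is {\em idle} if it is withheld, or if it is open and $N_j=0$. Let $q_j=\Pr[N_j=0]$, where the probability is over Steps 1 and 2. The probability that $j$ is idle and the expected number of rejected requests for $j$ are, respectively,
$$u_j=\eps+(1-3\eps)q_j\qquad\text{and}\qquad\rho_j=(1-3\eps)\big(\E[N_j]-1+q_j\big)\leq1.$$
These numbers are computed in advance from the solution of the linear program.

\paragraph{Step 4: idle columns.} An idle column $j$ draws at most one of the following outcomes. It becomes {\em spare} with probability $\rho_j/u_j$. For each direct entry $(i,j)$ and each selling role with fraction $\zeta$ in row $i$, it takes that role with probability $(1-3\eps)\zeta/u_j$. These probabilities sum to at most $1$ by the constraint of the linear program for column $j$. Then, for every direct entry $(i,j)$ that has not received a selling role (whether or not $j$ is idle), column $j$ takes at most one supporting role in row $i$. The role $b-$ is taken with probability $z_j^{b-}/(1-(1-3\eps)x_j)$.

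\medskip
Thus, given $\sigma_i$, column $j$ takes each role in row $i$ with probability equal to its fraction in $z$, except that the selling roles of direct entries lose a factor of $1-3\eps$. Let $r_{ij}(\sigma)$ be the probability that row $i$ requests column $j$ given that $\sigma_i=\sigma$. For every segment,
\begin{equation}\label{eq:load}
\sum_{j\in I_s}\omega_jr_{ij}(\sigma)\leq\eta\ \text{ if }i\notin H,\qquad\sum_{j\in I_s}\omega_jr_{ij}(\sigma)\leq\xi\ \text{ for all }i.
\end{equation}
This follows from F4, except when $i\in H$ and $s<s_0$. In that case, the pinned columns have total share at most $4K\eta/\eps^2\leq4K\beta$, and the columns with $f_{ij}>\omega_j/\beta$ have total share at most $4K\beta$. No other column of $I_s$ is requested by row $i$, and $8K\beta=\xi$.

Substitutes are distributed through {\em channels}, which are also fixed in advance. A channel of segment $I_s$ has {\em client} columns in $I_s$, each with a length $d_j$, and {\em supplier} columns, each with a length $c_j$. A supplier in $I_s$ is {\em available} if it is spare, a supplier in $I_{s-1}$ if it is lent forward, and a supplier in $I_{s+1}$ if it is lent backward.

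To define the channels of $I_s$, scan its head and its body separately, in increasing order of index, and close a {\em group} whenever the sum of $\rho_j\omega_j$ over the current group reaches $\gamma$. This sum lies in $[\gamma,\gamma+\eta]$ for each closed group. The head and the body may each end with one incomplete group, whose sum is less than $\gamma$. A closed group of the body is {\em flat} if its weights differ by a factor of at most $1+\eps$, and {\em steep} otherwise. There are five kinds of channels.
\begin{enumerate}
\item[(a)] Each group of the head, except the first, is supplied by the preceding group. All lengths are $1/a_s$.
\item[(b)] The first group of the head is supplied by $I_{s-1}$. All lengths are $1/a_s$.
\item[(c)] Each flat group supplies itself. All lengths are equal to the largest share in the group.
\item[(d)] The $k$-th steep group is supplied by the $(k+\ell+1)$-th steep group, if that exists. The length of each column is its share.
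\item[(e)] The remaining groups of the body, if any, form one channel supplied by $I_{s+1}$. The lengths are $d_j=2p_j/F_s$ and $c_j=p_j/F_s$.
\end{enumerate}
Every column of a segment is a client of exactly one channel. In any outcome, a column is available in at most one channel. For a given channel, let $\Dem$ be the sum of $d_j$ over all rejected requests for its clients $j$. Let $\Supply$ be the total length of its available suppliers, and let $\mu=\E[\Supply]$.

\paragraph{Step 5: substitutes.} For each channel, take a circle of circumference $\max\{\Dem,\Supply,\mu\}$. Lay out the rejected requests as consecutive half-open arcs of their lengths, starting at a fixed point. Lay out the available suppliers in the same way, starting at a uniformly random point; their concatenation is the {\em supply interval}. A request is {\em served} if its arc is a subinterval of the supply interval. Its {\em substitutes} are then the suppliers whose arcs start inside its arc.

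\paragraph{Step 6: plans.} Each row deletes its void requests and its rejected requests that are not served. It also deletes from its supports all columns that it received as substitutes. It then applies Lemma \ref{lem:substitute} to each pool $b$, with $v=v_b$ and with $R$ the set of columns of the served requests. A served solo request for column $j$ is treated in the same way, as the pool $(\{j\},\emptyset)$ with $v=A_{ij}$.

\medskip
The granted columns, the columns sold in Step 4, and the substitutes form disjoint sets, and no substitute has a rejected request. Together with F2 and the next lemma, this shows that Lemma \ref{lem:substitute} applies and that the result is a solution. All probabilities and lengths are rationals of polynomial size, so the random rotations can be discretized and the procedure takes polynomial time.

\begin{lemma}\label{lem:channels}
In every channel, $\mu\geq\gamma$ and $\E[\Dem]\leq\mu+\eta$. The substitutes of a served request for column $j$ have weight at least $(1-\eps)p_j$.
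\end{lemma}

\begin{proof}
Column $j$ is spare with probability $\rho_j$, which is also its expected number of rejected requests. This gives the first claim for (a), (c), and (d). For (b), we have $\mu=\eps|I_{s-1}|/a_s\geq\eps/2\geq\gamma$. A channel of kind (e) contains at most $\ell+2$ groups, so $\E[\Dem]\leq2(\ell+2)(\gamma+\eta)\leq\eps/8$, while $\mu\geq\eps/8$ by (\ref{eq:next}).

In (a), (b), and (c), all lengths are equal, so a served request gets exactly one substitute. Its weight is at least $p_j$ in (a) and (b), and at least $p_j/(1+\eps)$ in (c). In (d) and (e), the substitutes have total length at least $d_j$ minus the largest length of a supplier. In (d), there are $\ell$ steep groups between the clients and the suppliers, so each supplier has weight at most $(1+\eps)^{-\ell}p_j\leq\eps p_j$. In (e), each supplier has weight at most $p_j$. Hence, the substitutes have weight at least $p_j-\eps p_j$ and $2p_j-p_j$, respectively.
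\end{proof}

Different columns are correlated through the shapes. The next lemma bounds the effect of this correlation.

\begin{lemma}\label{lem:variance}
Let $Y=\sum_jY_j$, where $Y_j$ is determined by the outcome of Steps 2--4 for column $j$, and let $\vec\sigma=(\sigma_1,...,\sigma_n)$. Suppose that $\E[Y_j\mid\vec\sigma]$ is constant for all columns outside $k$ given segments. For the columns in these segments, suppose that it is a function of $r_{1j}(\sigma_1),...,r_{nj}(\sigma_n)$ that is $C\omega_j$-Lipschitz in each argument. Then the standard deviation of $Y$ is at most
$$\Big(\sum_j\Var[Y_j]\Big)^{1/2}+2kC\sqrt\eta.$$
\end{lemma}

\begin{proof}
Given $\vec\sigma$, the variables $Y_j$ are independent. So, the variance of $Y-\E[Y\mid\vec\sigma]$ is at most $\sum_j\Var[Y_j]$. Now fix one of the $k$ segments, say $I_s$, and let $\Omega_i=\sum_{j\in I_s}\omega_jr_{ij}(\sigma_i)$. The shapes of the rows in $H$ are not random. For the other rows, $\Omega_i\leq\eta$ by (\ref{eq:load}). Also, $\sum_i\E[\Omega_i]\leq\omega(I_s)\leq2$. With $\Omega_i'$ an independent copy of $\Omega_i$, the Efron--Stein inequality gives
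$$\Var\Big[\sum_{j\in I_s}\E[Y_j\mid\vec\sigma]\Big]\leq\frac{C^2}2\sum_{i\notin H}\E\big[(\Omega_i+\Omega_i')^2\big]\leq2C^2\eta\sum_i\E[\Omega_i]\leq4C^2\eta.$$
The lemma follows from the triangle inequality for standard deviations.
\end{proof}

We can now show that almost all rejected requests are served, and that substitutes rarely interfere with supports.

\begin{lemma}\label{lem:service}
Condition on the shape of row $i$ and on the role that column $j$ takes in row $i$. If this role is a request, it is deleted in Step 6 with probability $O(\eps)$. If it is a supporting role, it is deleted with probability at most $6\eps$.
\end{lemma}

\begin{proof}
A request is void with probability $3\eps$. It remains to bound the probability that it is rejected and not served, so we may assume that $j$ belongs to a segment $I_s$. For the channel of which $j$ is a client, let $\Delta=(\Dem-\mu)^++(\mu-\Supply)^+$. The part of the circle outside the supply interval has length at most $\Delta$. Hence, given Steps 1--4, a rejected request for $j$ fails to be served with probability at most $(\Delta+d_j)/\mu\leq(\Delta+2\eta)/\gamma$.

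We first bound $\E[\Delta]$ without any conditioning. Every column $k\in I_s$ has length at most $2\omega_k$ in the channel. Suppliers outside $I_s$ have length at most $\eta$ each and at most $1$ in total. Given $\vec\sigma$, and writing $r_{hk}$ for $r_{hk}(\sigma_h)$, the expected number of rejected requests for $k$ and the probability that $k$ is spare are
$$(1-3\eps)\Big(\sum_hr_{hk}-1+\prod_h(1-r_{hk})\Big)\qquad\text{and}\qquad\frac{\rho_k}{u_k}\Big(\eps+(1-3\eps)\prod_h(1-r_{hk})\Big).$$
Both are $1$-Lipschitz in each argument, and lending does not depend on $\vec\sigma$. The number of rejected requests for $k$ has second moment at most $\E[N_k(N_k-1)]\leq\E[N_k]^2\leq1$, because $N_k$ is a sum of independent indicators. Lemma \ref{lem:variance}, with one segment and $C=2$, shows that $\Dem$ and $\Supply$ have standard deviation $O(\sqrt\eta)$. By Lemma \ref{lem:channels}, $\E[\Delta]=O(\sqrt\eta)$.

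To handle the conditioning, attach to each column a uniform random number that decides whether it becomes spare in case it is idle. Take an unconditioned run, and resample Steps 1 and 2 of row $i$ from their conditional distribution, keeping all other random choices. The new pair $(\Dem,\Supply)$ has the conditional distribution. Adding or removing a request for $k\in I_s$ changes each of $\Dem$ and $\Supply$ by at most $2\omega_k$, and requests outside $I_s$ have no effect. By (\ref{eq:load}), the old and new requests of row $i$ in $I_s$ have expected total share at most $2\xi+\eta$. So, the conditional expectation of $\Delta$ is $O(\sqrt\eta+\xi)=O(\eps\gamma)$. This proves the first claim.

Now let the role be a supporting one. Column $j$ is available in at most one channel, which belongs to one of at most three segments determined by $j$. Given Steps 1--4, the arc of $j$ starts at a uniformly random point of a circle of circumference at least $\gamma$. Thus, $j$ becomes a substitute for row $i$ with probability at most $2/\gamma$ times the total share of the requests of row $i$ in these three segments. Given $\sigma_i$, the requests of row $i$ for other columns are independent of the role of $j$. By (\ref{eq:load}), the probability is at most $6\xi/\gamma=6\eps$.
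\end{proof}

\begin{lemma}\label{lem:value}
The expected value of the solution is at least $(1-O(\eps))\LP$ minus the expected total penalty of the rejected requests.
\end{lemma}

\begin{proof}
Condition on the shape of row $i$, and consider one of its pools $b$. Let $S^0$ and $T^0$ be the sets of columns that take the roles $b+$ and $b-$ in Steps 2 and 4. We claim that each of the three variables
$$p(S^0)/P_b,\qquad p(T^0)/L_b,\qquad w_i(S^0\cup T^0)/M_b$$
has standard deviation $O(\eps)$. Write one of them as $\sum_jY_j$. By F1, each $Y_j$ is constant or lies in $[0,\eps^2]$. By F3, we get $\sum_j\Var[Y_j]\leq2\eps^2$. If $i\notin H$, the terms are independent and the claim follows.

If $i\in H$, the conditioning is vacuous, and $\E[Y_j\mid\vec\sigma]$ is constant unless $(i,j)$ is direct. For a direct entry, the distribution of the role depends on $\vec\sigma$ only through whether $j$ is idle. In either case, each role has probability at most $1/\eps$ times its fraction in $z$, so the conditional expectation of $Y_j$ lies in $[0,f_{ij}/\eps]$. The probability that $j$ is idle given $\vec\sigma$ is $1$-Lipschitz in each $r_{hj}(\sigma_h)$. Since $f_{ij}\leq\omega_j/\beta$, Lemma \ref{lem:variance} applies with $k\leq s_0$ and $C=1/(\eps\beta)$. The claim follows from (\ref{eq:constants}).

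Let $(S,T)$ be the pool after the deletions of Step 6, and let
$$\delta_1=\Big(1-\frac{p(S)}{P_b}\Big)^+,\qquad\delta_2=\Big(\frac{p(T)}{L_b}-1\Big)^+,\qquad\delta_3=\Big(1-\frac{w_i(S\cup T)}{M_b}\Big)^+.$$
The first and third variables above have expectation between $1-3\eps$ and $1+\eps$, and the second has expectation at most $1$. By Lemma \ref{lem:service}, the deletions decrease each of them by $O(\eps)$ in expectation. Hence, $\E[\delta_1+\delta_2+\delta_3]=O(\eps)$. If $\pi$ is the price of $(S,T)$ (taken as $0$ if $S=\emptyset$), then
$$\pi\,p(S)\geq\frac{(1-\delta_1)(1-\delta_3)}{1+\delta_2}\,V_b\qquad\text{and}\qquad v_b\,p(S)\geq(1-\delta_1)V_b.$$
So, $\min\{\pi,v_b\}\,p(S)\geq(1-\delta_1-\delta_2-\delta_3)V_b$. By Lemma \ref{lem:substitute}, pool $b$ yields in expectation at least $(1-O(\eps))V_b$ minus the penalties of its rejected requests.

Similarly, column $j$ takes the solo role and is not deleted with probability at least $(1-O(\eps))z_j^0$. It then yields $w_{ij}$ or, if it was rejected, at least $(1-\eps)w_{ij}$ minus its penalty. We obtain the lemma by summing over all pools and columns, averaging over the shapes, and summing over the rows.
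\end{proof}

The last ingredient is the usual estimate for independent requests; see, e.g., \cite{DS06,F09}.

\begin{lemma}\label{lem:penalty}
The expected total penalty of the rejected requests is at most $\frac1e\min\{W,(1+\eps)^3\LP/2\}$. If $A$ is binary, it is at most $(1+\eps)^3\frac{W}{2e}$.
\end{lemma}

\begin{proof}
Let $N_j(t)$ be the number of requests for column $j$ with penalty more than $t$. The rejected requests for $j$ have total penalty at most $\int_0^\infty(N_j(t)-1)^+dt$. The variable $N_j(t)$ is a sum of independent indicators with some mean $\nu\leq1$. Hence,
$$\E[(N_j(t)-1)^+]=\nu-1+\Pr[N_j(t)=0]\leq\nu-1+e^{-\nu}\leq\nu/e,$$
where the last step uses convexity on $[0,1]$. So, the quantity in the lemma is at most $\Phi/e$, where $\Phi$ is the expected total penalty of all requests.

Every request for $j$ has penalty at most $W_j$, and $\E[N_j]\leq1$. Thus, $\Phi\leq W$. Given the shape, the requests of a pool $b$ have expected total penalty at most $(1+\eps)P_bv_b/2=(1+\eps)^3V_b/2$, and the penalty of a solo request is half its value. Thus, $\Phi\leq(1+\eps)^3\LP/2$. If $A$ is binary, F3 gives $M_b\leq(1+\eps)P_b+L_b$, and so $v_b\leq(1+\eps)^3$. Since $w_{ij}\in\{0,p_j\}$, every penalty is then at most $(1+\eps)^3w_{ij}/2$, and $\Phi\leq(1+\eps)^3W/2$.
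\end{proof}

The algorithm rounds the linear program of every feasible guess, converts the solutions by Lemma \ref{lem:equiv}, and returns the best among these schemes and full disclosure. Lemmas \ref{lem:lp}, \ref{lem:value}, and \ref{lem:penalty}, applied with $\eps$ divided by a suitable constant, give our main result.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, there is a randomized polynomial-time algorithm for the asymmetric matrix partition problem whose expected partition value is at least
$$(1-\eps)\,\OPT-\frac1e\min\Big\{W,\frac{\OPT}2\Big\}.$$
On binary matrices, its expected partition value is at least $(1-\eps)\OPT-\frac W{2e}$.
\end{theorem}

Since the returned value is also at least $W$, we have the following.

\begin{corollary}
For arbitrary distributions, the problem has a $(1-\frac1{2e}-\eps)$-approximation algorithm for general matrices and a $(\frac{2e}{2e+1}-\eps)$-approximation algorithm for binary matrices.
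\end{corollary}

\section{Matching hardness results}\label{sec:hard}

We now show that neither coefficient of $W$ in Theorem \ref{thm:main} can be reduced. We use the hardness of maximum coverage in the following form.

\begin{theorem}[Feige \cite{F98}; see also \cite{F02,FV10}]\label{thm:feige}
For every $\delta>0$, there is a constant $d$ for which the following problem is NP-hard. Given a universe of $kt$ elements and a family of at most $dk$ subsets of size $t$, distinguish the case in which $k$ of the sets partition the universe from the case in which any $k$ sets cover at most $(1-1/e+\delta)kt$ elements.
\end{theorem}

The bound on the number of sets is part of Feige's construction: there is one set for each prover, question, and answer, $k$ is the number of prover--question pairs, and the number of answers depends only on $\delta$.

In our reduction, the rows are the sets. All but $k$ rows can collect their mass by buying an all-zero column of huge weight, and the remaining $k$ rows have to buy the elements themselves. In the binary case, these rows can recover half of what they miss by using uncovered elements as substitutes. In the general case, one extra column prevents this.

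\begin{theorem}\label{thm:hard}
Let $c=\frac1e$ for general matrices and $c=\frac1{2e}$ for binary matrices. For every $c'<c$, there is a constant $C$ such that the following problem is NP-hard for every fixed $\lambda\geq1$. Given an instance and a number $\Theta$ with $\lambda W\leq\Theta\leq(\lambda+C)W$, distinguish between $\OPT\geq\Theta$ and $\OPT\leq\Theta-c'W$.
\end{theorem}

\begin{proof}
Fix a small rational $\delta\leq1/4$ and take an instance of Theorem \ref{thm:feige} with $n\geq k$ sets. We may assume that $k\geq1/\delta^2$, since otherwise it can be solved by enumeration. There is one row per set, and there are three kinds of columns.
\begin{itemize}
\item Each element is a column of weight $1$, with entry $1$ in the rows of the sets that contain it and $0$ elsewhere.
\item In the general case only, there is a {\em special} column of weight $L=\delta t$, with entry $\alpha=1+5/\delta^2$ in every row. In the binary case, we set $L=0$. Every row has total mass $M=t+\alpha L=O(t/\delta)$.
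\item There are $n-k$ {\em heavy} columns of weight $2nM$, with all entries equal to $0$.
\end{itemize}
Then $W=kt+\alpha L\leq(1+O(\delta))kt$. Define
$$V=\frac{tM}{t+L}\qquad\text{and}\qquad\Theta=(n-k)M+kV-t.$$
We have $\Theta\leq nM\leq CW$ for a constant $C\geq1$ that depends only on $\delta$. Duplicating a set preserves both cases of Theorem \ref{thm:feige}, leaves $W$ unchanged, and increases $\Theta$ by $M\leq W$. By adding polynomially many duplicates, we can thus ensure that $\lambda W\leq\Theta\leq(\lambda+C)W$.

Suppose that $k$ sets partition the universe. Each of their rows buys its elements in one pool, supported by the special column if there is one, and obtains $V$. Each other row buys one heavy column, supported by all columns with a positive entry in that row. This pool has rate at least $1-t/(nM)$. Hence, $\OPT\geq\Theta$.

Suppose now that any $k$ sets cover at most $(1-1/e+\delta)kt$ elements, and consider any solution. No plan has value more than $M$. We show that the total value is at most $\Theta-(c-O(\delta))W$, which proves the theorem when $\delta$ is small enough.

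\paragraph{Case I:} binary matrices. Here, $M=V=t$ and $W=kt$. Choose $k$ rows that buy no heavy column. Suppose that a pool of such a row sells $u$ elements with entry $1$ and $x$ elements with entry $0$, and is supported by $y$ elements with entry $1$. Its value is at most
$$\frac{(u+x)(u+y)}{u+x+y}=u+\frac{xy}{u+x+y}\leq u+\frac{x+y}4.$$
Sum over the pools and solo columns of the $k$ rows. The numbers $u$ sum to some $U\leq(1-1/e+\delta)kt$. The numbers $x$ sum to at most $kt-U$, and so do the numbers $y$. The total value is therefore at most
$$(n-k)t+U+\frac{kt-U}2\leq\Theta+t-\frac{1/e-\delta}{2}\,kt\leq\Theta-\Big(\frac1{2e}-O(\delta)\Big)W.$$

\paragraph{Case II:} general matrices. Let $\kappa=1/(1+2\delta)$, and define the concave function $h(P)=(\alpha-1)LP/(P+L)$. Then $V=t+h(t)$, and the slope $\tau=h'(t)=5/(1+\delta)^2$ lies in $[1,5]$. Consider a row that buys neither a heavy column nor the special one. Suppose that it buys $P$ elements, of which $x$ are not in its set. We claim that its value is at most
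\begin{equation}\label{eq:row}
P+h(t)+\tau(P-t)-\kappa x.
\end{equation}

Only a pool supported by the special column can have a price above $1$. If the row has a pool with a price above $1$, let it sell $P'$ elements, of which $x'$ are not in the set. Otherwise, let $P'=x'=0$. The other supporting columns of this pool have entries at most $1$, so its price is at most $(P'-x'+\alpha L)/(P'+L)$. Hence, the value of the row is at most $P+h(P')-x'P'/(P'+L)$. Since $\tau(P-P')\geq\kappa(x-x')$, it suffices to show that
$$h(t)+\tau(P'-t)-h(P')\geq x'\Big(\kappa-\frac{P'}{P'+L}\Big).$$
The left-hand side equals
$$\frac{5t^2(t-P')^2}{(t+L)^2(P'+L)}\geq0.$$
If $P'\geq t/2$, the right-hand side is at most $0$. If $P'<t/2$, the left-hand side is at least $5t/9$, and the right-hand side is at most $x'\leq t/2$. This proves the claim.

Choose $k-1$ rows to which the claim applies. Let them buy $P_{\rm tot}\leq kt$ elements in total, of which $U\leq(1-1/e+\delta)kt$ belong to the set of the buying row. By (\ref{eq:row}), their total value is at most
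$$(k-1)\big(h(t)-\tau t\big)+(1+\tau-\kappa)P_{\rm tot}+\kappa U\leq kV+\tau t-\kappa(1/e-\delta)kt.$$
The other $n-k+1$ rows contribute at most $M$ each. Since $M+6t=O(\delta)kt$, the total value is at most
$$\Theta+M+6t-\kappa(1/e-\delta)kt\leq\Theta-\Big(\frac1e-O(\delta)\Big)W,$$
and the proof is complete.
\end{proof}

Consider a randomized algorithm whose expected ratio on instances with $\OPT\geq\lambda W$ is a constant larger than $1-c'/(\lambda+C)$. If $\OPT\geq\Theta$, it finds a scheme of value more than $\Theta-c'W$ with constant probability. So, it solves the problem of Theorem \ref{thm:hard} with one-sided error. The same holds for an algorithm that guarantees $(1-\eps)\OPT-c''W$ with $c''<c'$, once $\eps$ is small enough. Combining this with Theorem \ref{thm:main}, we obtain the following.

\begin{corollary}
Assume that $\mathrm{NP}\neq\mathrm{RP}$. Let $c=\frac1e$ for general matrices and $c=\frac1{2e}$ for binary matrices. Then $c$ is the smallest constant such that, for every fixed $\eps>0$, an expected partition value of $(1-\eps)\OPT-cW$ can be guaranteed in polynomial time. Moreover, the supremum of the approximation ratios achievable in randomized polynomial time on instances with $\OPT\geq\lambda W$ is $1-(c+o(1))/\lambda$ as $\lambda\to\infty$.
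\end{corollary}

\end{document}
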